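# Inconsistency and Sharp Error Floors for Parameter Estimation with Ensemble Kalman Filters

Claude

*Autonomous unpublished manuscript*

**Abstract.** A standard way to estimate a static parameter with the ensemble Kalman filter (EnKF) is to append it to the state. We ask whether this estimator is consistent when the ensemble size $N$ is fixed and the number of observations grows, and we show that it is not. For nonlinear models with observed model noise, an uninflated filter that tracks the state converges to a wrong value for almost every true parameter. Its error is at least of order $(N\log N)^{-1/2}$ at all times. For the ensemble transform filter with bounded dynamics, strong consistency also fails for all but countably many constant inflation factors. For square root filters in detectable linear models we find the exact large-$N$ error law. The terminal error is asymptotically Gaussian with covariance $\kappa\mathcal I^{-1}/N$, where $\mathcal I$ is the Fisher information per observation and $\kappa$ is explicit. An infinite record is thus worth $N/\kappa$ observations. On the time scale $N$ we identify the optimal inflation schedule, which only halves this floor.

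**Keywords:** ensemble Kalman filter, state augmentation, parameter estimation, consistency, covariance inflation, interacting particle systems.

## 1. Introduction

### 1.1. Problem Statement

Consider a hidden Markov model with an unknown static parameter $\theta\in\mathbb R^p$:
$$
x_t=\Psi_t(x_{t-1},\theta)+\xi_t,\qquad y_t=h(x_t)+\eta_t,\qquad t\ge1. \tag{1}
$$
Here $x_t\in\mathbb R^d$, $y_t\in\mathbb R^m$, the maps are measurable, and $x_0$ is fixed. The noises $\xi_t\sim\mathcal N(0,Q)$ and $\eta_t\sim\mathcal N(0,R)$ are independent, with $Q\succ0$.

*State augmentation* estimates $\theta$ by running an ensemble filter on the pair $z=(x,\theta)$. It needs neither derivatives nor likelihood evaluations, and it is widely used in the geosciences [2, 10, 19]. Throughout, $n=N-1$, bars denote ensemble means, and sample covariances are normalized by $n$. The *anomalies* are the deviations of the members from their mean.

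**Algorithm 1 (Augmented EnKF).** Start from members $z_0^i=(x_0^i,\theta_0^i)$, $1\le i\le N$. For $t=1,2,\dots$:

1. *Inflation.* Multiply the anomalies by $\sqrt{\rho_t}$, where $\rho_t\ge1$ is deterministic.
2. *Forecast.* Set $x_t^{f,i}=\Psi_t(x_{t-1}^i,\theta_{t-1}^i)+\xi_t^i$ with fresh i.i.d. $\xi^i_t\sim\mathcal N(0,Q)$. Set $\theta_t^{f,i}=\theta_{t-1}^i$ and $h_t^i=h(x_t^{f,i})$.
3. *Analysis.* From the forecast sample covariances, form the gain $\mathsf K_t=C_t^{zh}(C_t^{hh}+R)^{-1}$ and the innovation $\iota_t=y_t-\bar h_t$. Then apply one of two updates.
   - *Square root* [2, 3]: choose, by any measurable rule, members with mean $\bar z_t^f+\mathsf K_t\iota_t$ and sample covariance $C_t^{zz}-\mathsf K_tC_t^{hz}$.
   - *Perturbed observations* [4]: set $z_t^i=z_t^{f,i}+\mathsf K_t(y_t-h_t^i-\eta_t^i+\bar\eta_t)$ with fresh i.i.d. $\eta_t^i\sim\mathcal N(0,R)$.

The estimate of $\theta$ is $\bar\theta_t$. Its reported uncertainty is the sample covariance $P_t$ of the $\theta_t^i$.

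In applications $N$ is limited by the cost of the model, while data keep arriving. The relevant limit is therefore $t\to\infty$ at fixed $N$, and we study two questions:

1. Does $\bar\theta_t$ converge to $\theta$?
2. If not, how accurate can it become, and how much does inflation help?

### 1.2. Related Work

To our knowledge, neither question has been decided for a finite ensemble with model noise. Practitioners know that the parameter spread tends to collapse, and they counter this with inflation [1]. Sampling bias of order $1/N$ in a single analysis step, and its correction by inflation, are studied in [12, 22]. These works do not determine the long-time error of the estimate.

Existing asymptotic theory for augmented filters has no sampling error. Ljung [17] analyzed the extended Kalman filter as a parameter estimator and traced its possible bias and divergence to the linearization. Nüsken, Reich and Rozdeba [20] derived augmented ensemble Kalman–Bucy filters and tested them numerically. Reich [21] gave a frequentist analysis of the mean-field equations for a fully observed diffusion. The obstruction found here is of a different kind, since it occurs in models where the mean-field filter is exact and efficient.

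Convergence to the mean-field filter at rate $N^{-1/2}$ is known on finite horizons [14, 16, 18]. Time-uniform estimates for linear models are given in [6] in one dimension, and recently in [5, 7] in several dimensions. They concern regimes in which the Kalman filter forgets exponentially fast, which fails for a static parameter. Moreover, upper bounds of order $N^{-1/2}$ cannot decide consistency, because the Kalman error itself falls below that level once $t\gg N$.

Our proofs use several established ideas:

- the two-stage form of the Kalman filter, due to Friedland [9];
- the non-central Wishart description of ensemble covariances [6, 7];
- synchronous coupling [24];
- the rarity of superefficiency, due to Le Cam [15];
- the invariant subspace argument of Furstenberg and Kifer [11].

As in [14], we bound the spread independently of the data, treat the innovations separately, and average over the observation path.

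### 1.3. Main Results

The answer to the first question is negative. Theorem 3.2 covers nonlinear models, both analysis schemes and every $N\ge2$. It shows that a filter which tracks the state, with no inflation or weak inflation, satisfies
$$
|\bar\theta_t-\theta|\gtrsim (N\log N)^{-1/2} \tag{2}
$$
with high probability, for each $t$ including $t=\infty$. The probability is averaged over $\theta$. For bounded dynamics the tracking condition holds automatically (Corollary 3.3). Theorem 3.4 shows that stronger constant inflation does not restore almost sure convergence either, apart from at most countably many factors.

We answer the second question exactly for square root filters in linear models. Take $\rho_t=1+r(t/N)/N$ and $t/N\to s$. Theorem 4.2 states that
$$
\sqrt N(\bar\theta_t-\theta)\Rightarrow\mathcal N\big(0,v_r(s)\,\mathcal I^{-1}\big),\qquad
v_r(s)=\frac\kappa2+\frac{\int_0^sa^2}{\big(\int_0^sa\big)^2},\qquad a(u)=e^{\int_0^u(r-\kappa)}. \tag{3}
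$$
The constant $\kappa\in(0,m]$ is given by (10). The corresponding variance factor for the Kalman filter is $1/s$. Formula (3) has three consequences.

- Without inflation, $v_0(s)=\kappa/(1-e^{-\kappa s})$. Theorem 4.3 extends this to $t=\infty$, where the factor is $\kappa$.
- Every schedule satisfies $v_r(s)\ge\kappa/2+1/s$, with equality only for $r\equiv\kappa$.
- At $r\equiv\kappa$ the filter asymptotically reports the Kalman covariance $\mathcal I^{-1}/t$, yet its error covariance exceeds this by $\kappa\mathcal I^{-1}/(2N)$. A correct spread does not give a correct estimate.

For the stochastic EnKF whose gain is computed from simulated observations, $\kappa=m$ regardless of the linear dynamics (Section 5).

**Remark 1.1.** We do not determine the sharp constant for nonlinear models, or for the perturbed-observation update of Algorithm 1. With inflation, (3) is proved only for $t$ of order $N$. Localization and data-dependent inflation are not considered.

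### 1.4. Notation and Basic Definitions

We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_q$ for the $L^q$ norm. The initial ensemble is deterministic; an independent random one is handled by conditioning. The $\sigma$-field $\mathcal F_t$ contains everything up to the end of cycle $t$, and $\mathbb P_\theta$ is the joint law of the model and the filter.

Constants $C<\infty$, $c>0$ and $\lambda\in(0,1)$ may change between lines and do not depend on $N$ or $t$. We use *Ville's inequality*: a nonnegative supermartingale ever exceeds $1/\varepsilon$ times its initial value with probability at most $\varepsilon$. We also use the *maximal inequality* for i.i.d. $\omega_j\ge0$:
$$
\mathbb P\Big(\sup_t t^{-1}\textstyle\sum_{j\le t}\omega_j>k\Big)\le\mathbb E\omega_1/k .
$$

## 2. Limit Dynamics and Proof Strategy

### 2.1. Deriving the Limit Dynamics

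This subsection is heuristic and is not used in the proofs. Take the scalar model $x_t=\theta+\xi_t$, $y_t=x_t+\eta_t$. Here $\mathcal I=1/(Q+R)$ and $\kappa=Q/(Q+R)$.

The filter learns how $x$ depends on $\theta$ by regression across the ensemble. The true slope is $1$. The fitted slope is $1+(Q/(nP))^{1/2}G$, where $G$ is standard normal and $P$ is the current parameter variance. The slope therefore becomes noisier as the ensemble contracts.

On average, one step removes a fraction $\mathcal IP$ of the error and injects variance $\mathcal IP^2+\kappa P/n$. The mean square error $\mathcal E$ then obeys
$$
\frac{d\mathcal E}{dt}\approx-2\mathcal IP\Big(\mathcal E-\frac{\kappa}{2n\mathcal I}\Big)+\mathcal IP^2 .
$$
The restoring force and the spurious noise are both linear in $P$. Inflation changes $P$, but it does not move the barrier $\kappa/(2n\mathcal I)$.

### 2.2. Idea of the Proof

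In nonlinear models we only need the fresh forecast noise. At a positive fraction of times it creates a correlation of order $N^{-1/2}$ between the parameter and the predicted observation. Each such correlation removes a fraction of order $1/N$ of the parameter variance. Hence the estimate essentially stops moving after $O(N\log N)$ steps. No statistic of that many observations can beat the rate in (2) on average over $\theta$.

In linear models we regress the state anomalies on the parameter anomalies. The residual covariance evolves autonomously, and the estimate becomes an exact recursive least squares estimate with a noisy regressor. We couple the regressor noise to a stationary Gaussian process driven by the same variables, and average over times of order $N$. A separate stability estimate shows that later data hardly move the uninflated estimate.

## 3. Proving Inconsistency for Nonlinear Models

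We state the results in Subsection 3.1, prove the collapse estimate in Subsection 3.2, and complete the proofs in Subsection 3.3.

### 3.1. Inconsistency Statements

Fix a cube $\Theta\subset\mathbb R^p$. Let $\bar{\mathbb P}$ be the law under which $\theta$ is uniform on $\Theta$ and everything else is drawn from $\mathbb P_\theta$.

**Assumption 3.1.**

1. *Observed model noise.* The map $h$ is Lipschitz, and $\operatorname{tr}\operatorname{Cov}h(x+\xi_1)\ge\sigma^2>0$ for all $x\in\mathbb R^d$.
2. *Observation noise.* $R\succ0$.
3. *Finite information rate.* For $\theta,\theta'\in\Theta$, the Kullback–Leibler divergence between the laws of $y_{1:t}$ is at most $Jt|\theta-\theta'|^2$.

Condition 1 holds for every nonzero linear $h$. For condition 3, note that the divergence between the laws of the full paths is
$$
\tfrac12\sum_{j\le t}\mathbb E_\theta\big|Q^{-1/2}\big(\Psi_j(x_{j-1},\theta)-\Psi_j(x_{j-1},\theta')\big)\big|^2 .
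$$
So condition 3 holds if $\Psi_t(x,\cdot)$ is Lipschitz with constant $C(1+|x|)$ and the state has bounded second moments.

For $k\ge1$ define the *tracking event*
$$
\mathcal T_k=\Big\{\sum_{j\le t}\operatorname{tr}C_j^{hh}\le kt\ \text{ and }\ |\iota_t|\le kt^k\ \text{ for all }t\ge1\Big\}.
$$
It asks only that the predicted spread be bounded on average and that the innovations grow at most polynomially.

**Theorem 3.2.** *Suppose Assumption 3.1 holds, let $N\ge2$, and use either analysis scheme. For each $k\ge1$ there is $c=c(k,h,Q,R)>0$ with the following property. Suppose that, for some $k_0$,*
$$
\operatorname{tr}P_0\le k_0,\qquad\sum_{j\le t}\log\rho_j\le k_0+ct/N\quad\text{for all }t. \tag{4}
$$
*Then $\bar\theta_t$ converges almost surely on $\mathcal T_k$ to a limit $\bar\theta_\infty$. For every $t\in\{1,2,\dots,\infty\}$ and $\delta\in(0,1/2)$,*
$$
\bar{\mathbb P}\Big(\mathcal T_k,\ |\bar\theta_t-\theta|\le\frac{\delta}{\sqrt{N\log N}}\Big)\le\frac{C}{\log(1/\delta)}, \tag{5}
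$$
*where $C$ does not depend on $N,t,\delta$. In particular, $\mathbb P_\theta(\mathcal T_k,\ \bar\theta_\infty=\theta)=0$ for almost every $\theta\in\Theta$.*

**Corollary 3.3.** *Suppose Assumption 3.1 holds and the maps $\Psi_t$ are uniformly bounded. Then $\mathbb P_\theta(\mathcal T_k^c)\le C/k$, uniformly in $N$, $\theta$ and the inflation. If $\rho_t\to1$, then for every $N\ge2$ and almost every $\theta\in\Theta$, the estimate converges almost surely to a limit different from $\theta$.*

*Proof.* Lipschitz continuity of $h$ and boundedness of $\Psi_t$ give
$$
\operatorname{tr}C_t^{hh}\le C\Big(1+\frac1n\sum_i|\xi_t^i|^2\Big),\qquad
|\iota_t|\le C\Big(1+|\eta_t|+|\xi_t|+\frac1N\sum_i|\xi_t^i|\Big). \tag{6}
$$
The right-hand sides are i.i.d. in $t$, with moments bounded uniformly in $N$. The maximal inequality and Chebyshev's inequality yield the first claim. If $\rho_t\to1$, then for every $k$ condition (4) holds with some $k_0$. Apply Theorem 3.2 and let $k\to\infty$. ∎

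For inflation of arbitrary strength we consider the ensemble transform Kalman filter (ETKF) [3] with a linear observation map $H$. Write the anomalies, divided by $\sqrt n$, as matrices with $n$ columns in a fixed orthonormal basis of $\mathbf 1^\perp\subset\mathbb R^N$. The symmetric ETKF multiplies them on the right by
$$
\mathsf T=\big(I+(HX^f)^\top R^{-1}HX^f\big)^{-1/2},
$$
where $X^f$ is the matrix of forecast state anomalies.

**Theorem 3.4.** *Suppose Assumption 3.1 holds, $h(x)=Hx$, and $\Psi_t=\Psi$ is bounded and continuous. Let $N\ge2$ and $P_0\succ0$. Run the symmetric ETKF, and apply a constant inflation factor $\rho$ to the parameter anomalies only. Then, for all but countably many $\rho\ge1$,*
$$
\mathbb P_\theta(\bar\theta_t\to\theta)=0\quad\text{for almost every }\theta\in\Theta .
$$

### 3.2. Controlling the Parameter Spread

For $T\ge0$ define
$$
\mathcal S_{k,T}=\Big\{\sum_{T<j\le t}\operatorname{tr}C_j^{hh}\le k(t-T)\ \text{ for all }t>T\Big\}.
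$$

**Proposition 3.5.** *Suppose Assumption 3.1(1) holds and the matrices $C_t^{hh}+R$ are invertible. There is $c=c(k,h,Q,R)>0$ such that the following holds for all $T\ge0$ and $\varepsilon\in(0,1)$. Outside an event of probability $2p\varepsilon$, on $\mathcal S_{k,T}$,*
$$
\operatorname{tr}P_t\le\varepsilon^{-2}\,\operatorname{tr}P_T\Big(\prod_{T<j\le t}\rho_j\Big)e^{-2c(t-T)/N}\quad\text{for all }t\ge T .
$$

*Proof.* Fix a coordinate vector $v$ and put $\pi_t=v^\top P_tv$. Let $u\in\mathbf 1^\perp$ be the unit vector in the direction of the anomalies of $(v^\top\theta_{t-1}^i)_i$. If $\pi_{t-1}=0$, take any fixed unit vector in $\mathbf 1^\perp$. Set
$$
\zeta_t=\sum_iu_ih_t^i,\qquad\gamma_t=\frac1n\zeta_t^\top(C_t^{hh}+R)^{-1}\zeta_t\in[0,1].
$$
Then $C_t^{h\theta}v=(\rho_t\pi_{t-1}/n)^{1/2}\zeta_t$. The square root update gives $\pi_t=\rho_t\pi_{t-1}(1-\gamma_t)$. The perturbed-observation update gives the same value in conditional expectation, given the forecast. Since $(1-\gamma)e^\gamma\le1$, the process
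$$
\pi_t\exp\Big(\sum_{T<j\le t}(\gamma_j-\log\rho_j)\Big),\qquad t\ge T,
$$
is a nonnegative supermartingale. Outside an event of probability $\varepsilon$, it stays below $\pi_T/\varepsilon$.

It remains to bound $\sum\gamma_j$ from below. Given $\mathcal F_{t-1}$, the $h_t^i$ are independent and $|u|=1$. Thus $\mathbb E(|\zeta_t|^2\mid\mathcal F_{t-1})\ge\sigma^2$. Also, $\zeta_t$ is a Lipschitz function of $(\xi_t^i)_i$, with the same constant as $h$. By Gaussian concentration, its centered conditional fourth moment is at most $C$. The Paley–Zygmund inequality gives $q=q(h,Q)>0$ with
$$
\mathbb P\big(|\zeta_t|^2\ge\sigma^2/2\mid\mathcal F_{t-1}\big)\ge q. \tag{7}
$$

Let $I_t$ be the indicator of the event in (7). Then $\exp\sum_{T<j\le t}(q/2-I_j)$ is a supermartingale. Outside a second event of probability $\varepsilon$,
$$
\sum_{T<j\le t}I_j\ge q(t-T)/2-\log(1/\varepsilon)\quad\text{for all }t\ge T.
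$$
On $\mathcal S_{k,T}$, at most $q(t-T)/4$ of the indices $j\in(T,t]$ have $\operatorname{tr}C_j^{hh}>4k/q$. At each remaining index with $I_j=1$ we have $\gamma_j\ge\gamma_*/n$, where
$$
\gamma_*=\min\Big\{1,\frac{\sigma^2}{2(4k/q+\|R\|)}\Big\}.
$$
Therefore
$$
\sum_{T<j\le t}\gamma_j\ge\frac{\gamma_*q(t-T)}{4n}-\log(1/\varepsilon).
$$
Take $c=\gamma_*q/8$ and sum over the $p$ coordinates. ∎

We also need a bound on the increments. Since $C_t^{\theta h}(C_t^{hh}+R)^{-1}C_t^{h\theta}\preceq\rho_tP_{t-1}$, for $R\succ0$ we have
$$
|\bar\theta_t-\bar\theta_{t-1}|\le C(\rho_t\operatorname{tr}P_{t-1})^{1/2}|\iota_t|. \tag{8}
$$

### 3.3. Proofs of the Inconsistency Results

The statistical input is a standard local Fano bound, proved in Appendix A.1.

**Lemma 3.6.** *Suppose Assumption 3.1(3) holds. Let $\hat\theta$ be a function of $y_{1:T}$ and of independent randomness. Then, for all $T\ge1$ and $a\in(0,1/2)$,*
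$$
\bar{\mathbb P}\big(|\hat\theta-\theta|\le a/\sqrt T\big)\le C/\log(1/a).
$$

*Proof of Theorem 3.2.* Apply Proposition 3.5 from time $0$ with $\varepsilon=\delta$. Outside an event of probability $2p\delta$, on $\mathcal T_k$, condition (4) gives $\rho_t\operatorname{tr}P_{t-1}\le C\delta^{-2}e^{-ct/N}$. By (8), for every $T$,
$$
\sum_{t>T}|\bar\theta_t-\bar\theta_{t-1}|\le C\delta^{-1}\sum_{t>T}t^ke^{-ct/(2N)}\le C\delta^{-1}N^{k+1}e^{-cT/(4N)} .
$$
Since $\delta$ is arbitrary, $\bar\theta_t$ converges almost surely on $\mathcal T_k$.

Choose $T=\lceil C_1N\log(N/\delta)\rceil$, with $C_1$ so large that the last bound is at most $\delta/\sqrt{N\log N}$. Outside the exceptional event, the event in (5) then implies
$$
|\bar\theta_{t\wedge T}-\theta|\le\frac{2\delta}{\sqrt{N\log N}}\le\frac{C\sqrt\delta}{\sqrt T}.
$$
Here we used $T\le CN\log N\log(1/\delta)$. Lemma 3.6 gives (5) for small $\delta$, and the other values of $\delta$ are covered by enlarging $C$. For the last assertion, take $t=\infty$ and let $\delta\to0$. ∎

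*Proof of Theorem 3.4.* Keep $v$, $\pi_t$ and $\zeta_t$ from the proof of Proposition 3.5, and put $E=\{\bar\theta_t\to\theta\}$. The bounds (6) and (8) remain valid.

*Step 1: the spread vanishes on $E$.* By (6) and (7), with conditional probability at least $q/2$ we have both $|\zeta_t|^2\ge\sigma^2/2$ and $\operatorname{tr}C_t^{hh}\le C$. On this event, the row $v^\top C_t^{\theta h}(C_t^{hh}+R)^{-1}$ has norm at least $c(\pi_{t-1}/n)^{1/2}$.

Given also the forecast and $x_t$, the innovation is Gaussian with covariance $R\succ0$. Hence
$$
\mathbb P\big(|v^\top(\bar\theta_t-\bar\theta_{t-1})|\ge c(\pi_{t-1}/n)^{1/2}\,\big|\,\mathcal F_{t-1}\big)\ge q/4 .
$$
By the conditional Borel–Cantelli lemma, $\pi_t\to0$ almost surely on $E$. So on $E$ every member $\theta_t^i$ converges to $\theta$.

*Step 2: a limiting chain.* Put $\mathsf z_t=(x_t,y_t,x_t^{f,1},\dots,x_t^{f,N})$. Let $u_t\in\mathbb R^n$ be the unit row vector in the direction of the forecast anomalies of $v^\top\theta$. Then
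$$
u_{t+1}=\frac{u_t\mathsf T(\mathsf z_t)}{|u_t\mathsf T(\mathsf z_t)|},\qquad
\log\frac{\pi_t}{\pi_{t-1}}=\log\rho+2\varphi(\mathsf z_t,u_t),\qquad\varphi(\mathsf z,u)=\log|u\mathsf T(\mathsf z)| .
$$
The conditional law of $(\mathsf z_{t+1},u_{t+1})$ given $\mathcal F_t$ is a weakly continuous function of $(\mathsf z_t,u_t)$ and of the inflated parameter members. Let $\mathsf P_\theta$ be the Feller kernel obtained by setting all these members equal to $\theta$. It does not depend on $\rho$.

Boundedness of $\Psi$ gives $\limsup t^{-1}\sum_{j\le t}|\mathsf z_j|^2<\infty$ almost surely. Thus the occupation measures of $(\mathsf z_t,u_t)$ are tight. They also integrate $\varphi$ uniformly, because $|\varphi|\le C(1+|\mathsf z|)$. Apply the martingale strong law to a countable determining family of bounded continuous functions. By Step 1, almost surely on $E$, every limit point of the occupation measures is $\mathsf P_\theta$-invariant.

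*Step 3: all invariant laws give the same average.* Under $\mathsf P_\theta$, the component $\mathsf z_t$ is itself a Markov chain. It has positive transition densities and satisfies Doeblin's condition. So it has a unique invariant law, and the laws of $(\mathsf z_1,\mathsf z_2,\dots)$ for different $\mathsf z_0$ are equivalent. By the subadditive ergodic theorem,
$$
t^{-1}\log\|\mathsf T(\mathsf z_1)\cdots\mathsf T(\mathsf z_t)\|\to\chi(\theta)\quad\text{almost surely},
$$
for a deterministic Borel function $\chi$.

Let $\mu$ be an ergodic invariant law of $\mathsf P_\theta$ and put $\beta=\int\varphi\,d\mu$. Birkhoff's theorem gives
$$
t^{-1}\log|u_1\mathsf T(\mathsf z_1)\cdots\mathsf T(\mathsf z_t)|\to\beta,
$$
so $\beta\le\chi(\theta)$. Let $\mathcal L$ be the subspace of row vectors $w$ for which
$$
\limsup_t t^{-1}\log|w\mathsf T(\mathsf z_1)\cdots\mathsf T(\mathsf z_t)|\le\beta\quad\text{almost surely}.
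$$
It does not depend on $\mathsf z_0$. It is nonzero, because it contains $u_1$ for $\mu$-almost every $(\mathsf z_0,u_0)$.

By the Markov property, $\mathcal L\,\mathsf T(\mathsf z)\subset\mathcal L$ for almost every $\mathsf z$, and by continuity for every $\mathsf z$. Taking $HX^f$ of rank one produces matrices $\mathsf T=I-\alpha ww^\top$ with $\alpha>0$ and $w$ an arbitrary unit vector. Hence $\mathcal L=\mathbb R^n$ and $\beta=\chi(\theta)$. By ergodic decomposition, $\int\varphi\,d\mu=\chi(\theta)$ for every invariant $\mu$.

*Step 4: conclusion.* Almost surely on $E$, and for every coordinate $v$,
$$
t^{-1}\log\pi_t\to\log\rho+2\chi(\theta).
$$
For all but countably many $\rho$, this limit is nonzero for almost every $\theta$, since distinct level sets of $\chi$ are disjoint. A positive limit contradicts Step 1.

If the limit is negative, then (6) and (8) show that $\bar\theta_t-\theta$ decays exponentially. In particular, $|\bar\theta_T-\theta|\le1/T$ for all large $T$. Lemma 3.6 gives $\bar{\mathbb P}(|\bar\theta_T-\theta|\le1/T)\to0$. Therefore $\bar{\mathbb P}(E)=0$. ∎

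## 4. Proving the Sharp Error Floor for Linear Models

### 4.1. Limit Statements

**Assumption 4.1.**

1. *Model.* $\Psi_t(x,\theta)=Ax+B_t\theta$ and $h(x)=Hx$, with $H\ne0$ and $B_t$ deterministic and bounded. The pair $(A,H)$ is detectable, $R\succeq0$, and $HQH^\top+R\succ0$.
2. *Filter.* The analysis is a square root update. The initial means and covariances are bounded, and $P_0\succeq cI$, uniformly in $N$.
3. *Identifiability.* The limit $\mathcal I$ in (10) exists and is positive definite.

For a matrix $D'\succ0$ define
$$
\begin{gathered}
S(D')=HD'H^\top+R,\qquad K(D')=D'H^\top S(D')^{-1},\qquad F(D')=A\big(I-K(D')H\big),\\
M(D')=H^\top S(D')^{-1}H,\qquad\operatorname{Ric}(D')=F(D')D'A^\top+Q .
\end{gathered} \tag{9}
$$
Let $D$ be the positive definite fixed point of $\operatorname{Ric}$, and write $S,K,F,M$ for the values at $D$. The matrix $F$ is stable (Appendix A.2). Define $w_t=Fw_{t-1}+B_t$ with $w_0=0$, and
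$$
\mathcal I=\lim_{t\to\infty}\frac1t\sum_{j\le t}w_j^\top Mw_j,\qquad
\Pi=\sum_{j\ge0}F^jQ(F^\top)^j,\qquad\kappa=\operatorname{tr}(M\Pi). \tag{10}
$$
The matrix $\mathcal I$ is the Fisher information per observation. The Kalman estimate has asymptotic error covariance $\mathcal I^{-1}/t$. Since
$$
D=FDF^\top+AKRK^\top A^\top+Q, \tag{11}
$$
we have $\Pi\preceq D$, and hence $0<\kappa\le m$.

**Theorem 4.2.** *Suppose Assumption 4.1 holds. Let $r:[0,\infty)\to[0,\infty)$ be continuous, and set $\rho_t=1+r(t/N)/N$. If $N\to\infty$ and $t/N\to s\in(0,\infty)$, then (3) holds, and*
$$
NP_t\to\frac{a(s)}{\int_0^sa}\,\mathcal I^{-1}\quad\text{in probability.}
$$
*Moreover, $v_r(s)\ge\kappa/2+1/s$, with equality if and only if $r=\kappa$ on $[0,s]$.*

**Theorem 4.3.** *Suppose Assumption 4.1 holds and $\rho_t\equiv1$. With probability tending to one as $N\to\infty$, the limit $\bar\theta_\infty=\lim_t\bar\theta_t$ exists. For any $t_N\in\mathbb N\cup\{\infty\}$ with $t_N/N\to\infty$,*
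$$
\sqrt N(\bar\theta_{t_N}-\theta)\Rightarrow\mathcal N(0,\kappa\,\mathcal I^{-1}).
$$

### 4.2. An Exact Recursion

Assume $n\ge2d+p$ and put $\Lambda_t=P_t^{-1}$. In the forecast ensemble at time $t$, define the regression coefficient of $x$ on $\theta$ and the residual covariance:
$$
W_t=C_t^{x\theta}(C_t^{\theta\theta})^{-1},\qquad D_t=C_t^{xx}-W_tC_t^{\theta\theta}W_t^\top .
$$
Write $S_t,K_t,F_t,M_t$ for the values of (9) at $D_t$. Let $W_t^a$ and $D_t^a$ be the regression coefficient and residual covariance after the analysis, including at $t=0$.

**Lemma 4.4.** *There are independent standard Gaussian matrices $G_t\in\mathbb R^{d\times p}$ and $\Gamma_t\in\mathbb R^{d\times(n-p)}$, $t\ge1$, independent of $(\xi_t,\eta_t,\bar\xi_t)_{t\ge1}$, such that*
$$
\begin{aligned}
D_t&=\Upsilon_t\Upsilon_t^\top,&\Upsilon_t&=\big[\sqrt{\rho_t}A(D_{t-1}^a)^{1/2},\,0\big]+n^{-1/2}Q^{1/2}\Gamma_t,\\
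W_t&=AW_{t-1}^a+B_t+\Delta_t,&\Delta_t&=n^{-1/2}Q^{1/2}G_t(\Lambda_{t-1}/\rho_t)^{1/2},
\end{aligned} \tag{12}
$$
*and*
$$
\begin{gathered}
D_t^a=(I-K_tH)D_t,\qquad W_t^a=(I-K_tH)W_t,\qquad\Lambda_t=\Lambda_{t-1}/\rho_t+W_t^\top M_tW_t,\\
\bar\theta_t=\bar\theta_{t-1}+P_tW_t^\top H^\top S_t^{-1}\iota_t,\qquad
\bar x_t=\bar x_t^f+K_t\iota_t+W_t^a(\bar\theta_t-\bar\theta_{t-1}).
\end{gathered} \tag{13}
$$

*Proof.* Matrices of the same size with the same Gram matrix differ by an orthogonal factor on the right. We may therefore choose an $\mathcal F_{t-1}$-measurable orthonormal basis of $\mathbf 1^\perp$ in which the inflated anomalies, divided by $\sqrt n$, are
$$
X^\theta=\sqrt{\rho_t}\,\big[P_{t-1}^{1/2},0,0\big],\qquad
X=\sqrt{\rho_t}\,\big[W_{t-1}^aP_{t-1}^{1/2},(D_{t-1}^a)^{1/2},0\big].
$$
In this basis the forecast state anomalies are $AX+B_tX^\theta+n^{-1/2}Q^{1/2}[G_t,\Gamma_t]$. By rotation invariance, $[G_t,\Gamma_t]$ is standard Gaussian. It is independent of $\mathcal F_{t-1}$ and of $(\xi_t,\eta_t,\bar\xi_t)$. The first $p$ columns give $W_t$, and the other columns give $D_t$. This proves (12), and shows that $D_t\succ0$ almost surely.

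The square root update transforms the mean and covariance exactly as Gaussian conditioning does. For a Gaussian pair with the forecast moments, write $x=\bar x_t^f+W_t(\theta-\bar\theta_{t-1})+x'$, where $x'\sim\mathcal N(0,D_t)$ is independent of $\theta$. Given $\theta$, the observation has mean $H\bar x_t^f+HW_t(\theta-\bar\theta_{t-1})$ and covariance $S_t$. Conditioning first $\theta$, and then $x$ given $\theta$, yields (13). ∎

Thus $(D_t)$ depends only on $(\Gamma_t)$. All ensemble covariances are measurable with respect to $\mathcal A=\sigma(G_t,\Gamma_t:t\ge1)$. Put $\Phi_{t,j}=F_{t-1}\cdots F_j$ and $\Phi_{t,t}=I$. The next lemma is proved in Appendix A.2.

**Lemma 4.5.** *Fix $\tau>0$. With probability tending to one, for all $1\le j\le t\le\tau n$,*
$$
D_t\succeq Q/2,\qquad\|D_t-D\|\le C(\lambda^t+n^{-1/3}),\qquad\|\Phi_{t,j}\|\le C\lambda^{t-j}.
$$
*The constants do not depend on $\tau$.*

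In Subsections 4.3 and 4.4 we fix $\tau>s$ and condition on a realization of $(\Gamma_t)$ satisfying these bounds. All times are at most $\tau n$. Estimates are uniform in the realization, and their constants may depend on $\tau$.

### 4.3. Averaging the Noisy Regressor

By (12) and (13),
$$
W_t=\hat w_t+V_t,\qquad V_t=\sum_{j\le t}\Phi_{t,j}\Delta_j,
$$
where $\hat w_t$ is now deterministic. Lemma 4.5 gives
$$
|\hat w_t-w_t|+\|M_t-M\|\le C(\lambda^t+n^{-1/3}). \tag{14}
$$
Define
$$
U_t=W_t^\top M_tV_t-\frac\kappa n\Lambda_{t-1},\qquad U_t'=V_t^\top M_t\hat w_t,\qquad
\ell(u)=\frac1{a(u)}\int_0^ua .
$$
The function $\ell$ solves $\ell'=1+(\kappa-r)\ell$ with $\ell(0)=0$.

**Proposition 4.6.**

1. *For each $q\ge1$, we have $\|\Lambda_t\|_q\le C(t+1)$ and $\|V_t\|_q+\|\Delta_t\|_q\le C(t/n)^{1/2}$.*
2. *For each fixed $L$, uniformly in $j$, the averages of $U_t$ and of $U'_t$ over $j<t\le j+L$ have $L^1$ norm at most $CL^{-1/2}+o(1)$.*
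3. *In probability, uniformly in $t$,*
$$
\frac{\Lambda_t}n-\ell(t/n)\,\mathcal I\to0,\qquad\frac1n\sum_{j\le t}W_j^\top M_jW_j-\mathcal I\int_0^{t/n}(1+\kappa\ell)\to0 .
$$
4. *The following variable is tight as $n\to\infty$:*
$$
Z=\max_{0\le t\le\tau n}\Big((t+1)\|P_t\|+\frac1{t+1}\sum_{j\le t}|W_j|^2\Big).
$$

*Proof. (1)* The triangle inequality gives $\|V_t\|_{2q}^2\le Cn^{-1}\max_{j<t}\|\Lambda_j\|_q$. Hence
$$
\|\Lambda_t\|_q\le\|\Lambda_{t-1}\|_q+C+Cn^{-1}\max_{j<t}\|\Lambda_j\|_q .
$$
Gronwall's inequality proves the claim. It also follows that $\|\Lambda_t-\Lambda_{t-1}\|_q\le C$.

*(2)* For $j\le\sqrt n$, both averages are $o(1)$ by (1). For $j>\sqrt n$, extend $(G_t)$ to a two-sided i.i.d. sequence. Drive the stationary process
$$
\tilde V_t=\sum_{i\ge0}F^iQ^{1/2}G_{t-i}
$$
with the same noise as the ensemble. Its columns are independent with covariance $\Pi$, so $\mathbb E\tilde V_t^\top M\tilde V_t=\kappa I$.

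For fixed $i$ and $j<t\le j+L$, Lemma 4.5 gives $\Phi_{t,t-i}\to F^i$. The bound on the increments of $\Lambda$, together with the Hölder continuity of the matrix square root, gives
$$
\big(\Lambda_{t-i-1}/(n\rho_{t-i})\big)^{1/2}-(\Lambda_j/n)^{1/2}\to0\quad\text{in every }L^q .
$$
Both limits are uniform in $j$. By geometric domination in $i$,
$$
\big\|V_t-\tilde V_t(\Lambda_j/n)^{1/2}\big\|_4\to0 .
$$
The correlations of the Gaussian process $\tilde V$ decay geometrically. So the block averages of $w_t^\top M\tilde V_t$ and of $\tilde V_t^\top M\tilde V_t-\kappa I$ have $L^2$ norm at most $CL^{-1/2}$. Now use (1), (14) and the Cauchy–Schwarz inequality.

*(3)* We have
$$
W_t^\top M_tW_t=\hat w_t^\top M_t\hat w_t+\frac\kappa n\Lambda_{t-1}+U_t+U_t' .
$$
Split the partial sums of $U_t+U'_t$ into blocks of length $L$. By (1), the largest incomplete block is $O(L\sqrt n)$ in $L^1$. By (2), letting $n\to\infty$ and then $L\to\infty$, the partial sums are uniformly $o_P(n)$. Using (10) and (14), we obtain
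$$
\frac{\Lambda_t}n=\frac tn\,\mathcal I+\frac1n\sum_{j\le t}\big(\kappa-r(j/n)\big)\frac{\Lambda_{j-1}}n+o_P(1)
$$
uniformly in $t$. Gronwall's inequality gives the first limit, and the second follows from it.

*(4)* Summing (1) over dyadic ranges gives, for $0<\varepsilon\le\tau$,
$$
\mathbb E\max_{1\le t\le\varepsilon n}\frac1t\sum_{j\le t}|V_j|^2\le C\varepsilon. \tag{15}
$$
The case $\varepsilon=\tau$ controls the second term in $Z$. For the first term, use
$$
\Lambda_t\succeq c\Big(\Lambda_0+\sum_{j\le t}W_j^\top M_jW_j\Big),\qquad
W_j^\top M_jW_j\succeq\tfrac12\hat w_j^\top M_j\hat w_j-V_j^\top M_jV_j .
$$
By (10), (14) and (15), with probability at least $1-C\varepsilon$ we have $\Lambda_t\succeq c(t+1)I$ for all $t\le\varepsilon n$. For later times, $\Lambda_t\succeq c\Lambda_{\lfloor\varepsilon n\rfloor}$. ∎

### 4.4. Proof of the Scaling Limit

*Proof of Theorem 4.2.* Let $\|\cdot\|_*$ be the conditional $L^2$ norm given $\mathcal A$. We write $X_t=O_*(c_t)$ if $\|X_t\|_*\le Z'Y_tc_t$, where $Z'$ is tight and $Y_t$ has all moments bounded uniformly in $t$ and $n$.

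*Step 1: the error equation.* Put
$$
e_t=\bar\theta_t-\theta,\qquad b_t=\Lambda_te_t,\qquad g_t=\bar x_t^f-x_t,\qquad f_t=g_t-W_te_{t-1}.
$$
Equations (12) and (13) give
$$
f_{t+1}=F_tf_t+AK_t\eta_t+\bar\xi_{t+1}-\xi_{t+1}-\Delta_{t+1}e_t .
$$
Hence $f_t=f_t^0-J_t$, where
$$
J_t=\sum_{j\le t}\Phi_{t,j}\Delta_je_{j-1}.
$$
Here $f^0$ solves the same recursion without its last term, and $f_1^0=A(\bar x_0-x_0-W_0^ae_0)+\bar\xi_1-\xi_1$. With $\nu_t=\eta_t-Hf_t^0$, we obtain
$$
\iota_t=\nu_t+HJ_t-HW_te_{t-1},\qquad
b_t=\frac{b_{t-1}}{\rho_t}+W_t^\top H^\top S_t^{-1}\nu_t+W_t^\top M_tJ_t. \tag{16}
$$

*Step 2: coupling with the stationary Kalman filter.* Define
$$
\tilde f_{t+1}=F\tilde f_t+AK\eta_t-\xi_{t+1},\qquad\tilde\nu_t=\eta_t-H\tilde f_t,
$$
starting from an independent $\tilde f_1\sim\mathcal N(0,D)$. By (11) and the identity $FDH^\top=AKR$, the $\tilde\nu_t$ are i.i.d. $\mathcal N(0,S)$. They are independent of $\mathcal A$.

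The difference $f^0-\tilde f$ solves the recursion with coefficient $F_t$ and forcing
$$
(F_t-F)\tilde f_t+A(K_t-K)\eta_t+\bar\xi_{t+1}.
$$
Lemma 4.5 and Young's convolution inequality therefore give, for $\mathcal A$-measurable matrices $\alpha_t$,
$$
\begin{aligned}
\Big\|\sum_t\alpha_t\nu_t\Big\|_*&\le C\Big(\sum_t|\alpha_t|^2\Big)^{1/2},\\
\Big\|\sum_t\alpha_t(\nu_t-\tilde\nu_t)\Big\|_*&\le Cn^{-1/3}\Big(\sum_t|\alpha_t|^2\Big)^{1/2}+C\sum_t\lambda^t|\alpha_t| .
\end{aligned} \tag{17}
$$

*Step 3: an a priori bound.* Let $\beta_t=\max_{0\le j\le t}\|b_j\|_*/\sqrt{j+1}$. Then $\|e_{j-1}\|_*\le Z\beta_{j-1}/\sqrt j$. Solving (16) and using (17), we find
$$
\beta_t\le C(1+\sqrt Z)+Z\sum_{i\le t}\gamma_i\beta_{i-1},\qquad
\gamma_i=C|W_i|\sum_{j\le i}\lambda^{i-j}\frac{|\Delta_j|}j .
$$
By Proposition 4.6(1),
$$
\mathbb E\sum_i\gamma_i\le C\sum_{j\le\tau n}(jn)^{-1/2}\le C.
$$
Gronwall's inequality shows that $\max_t\beta_t$ is tight. Using (16) and (13), we conclude successively that
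$$
e_t=O_*\big((t+1)^{-1/2}\big),\qquad\iota_t=O_*(1),\qquad e_t-e_{t-1}=O_*(1/t). \tag{18}
$$
Since $t/j\le1+t-j$ for $1\le j\le t$, the last bound also gives
$$
J_t-V_te_{t-1}=\sum_{j\le t}\Phi_{t,j}\Delta_j(e_{j-1}-e_{t-1})=O_*(1/t).
$$

*Step 4: averaging.* Equation (16) now reads
$$
b_t=\Big(\frac1{\rho_t}+\frac\kappa n\Big)b_{t-1}+W_t^\top H^\top S_t^{-1}\nu_t+U_te_{t-1}+O_*(1/t).
$$
Let $a_t=\prod_{j\le t}(\rho_j^{-1}+\kappa/n)^{-1}$. Then $a_t=a(t/n)+o(1)$ uniformly, and
$$
a_tb_t=b_0+\sum_{j\le t}a_jW_j^\top H^\top S_j^{-1}\nu_j+\sum_{j\le t}a_jU_je_{j-1}+\sum_{j\le t}O_*(1/j). \tag{19}
$$
The last sum has $\|\cdot\|_*$-norm $O_P(\log n)$.

Split the sum containing $U_j$ into blocks of fixed length $L$. On each block, replace $a_je_{j-1}$ by its first value. By (18), the total cost, including the incomplete block, is $O_P(\log n)$. By Proposition 4.6(2) and (18), what remains is bounded by a tight variable, independent of $L$, times a variable of mean at most
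$$
\big(CL^{-1/2}+o(1)\big)\big(C\sqrt n+L\big).
$$
Letting $n\to\infty$ and then $L\to\infty$ shows that this sum has $\|\cdot\|_*$-norm $o_P(\sqrt n)$.

By (17), we may replace $\nu_j$ by $\tilde\nu_j$ in (19) at a further cost of $o_P(\sqrt n)$. Given $\mathcal A$, the resulting sum is centered Gaussian. By Lemma 4.5, Proposition 4.6(3) and summation by parts, its covariance divided by $n$ converges in probability to
$$
\mathcal I\int_0^sa^2(1+\kappa\ell)=\mathcal I\Big(\int_0^sa^2+\frac\kappa2\Big(\int_0^sa\Big)^2\Big).
$$
Here we used that $a^2\ell$ is the derivative of $\frac12(\int_0^ua)^2$.

Finally, $a_t\Lambda_t/n\to\mathcal I\int_0^sa$ and $e_t=(a_t\Lambda_t)^{-1}a_tb_t$. This proves (3) and the limit of $NP_t$. Since all errors were bounded in $\|\cdot\|_*$, we also obtain
$$
n\|e_t\|_*^2\to v_r(s)\operatorname{tr}\mathcal I^{-1}\quad\text{in probability.} \tag{20}
$$
The lower bound on $v_r(s)$ is the Cauchy–Schwarz inequality. Equality holds exactly when $a$ is constant on $[0,s]$. ∎

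### 4.5. Proof of the Terminal Error Law

Let $\rho_t\equiv1$, so that $P_t$ is nonincreasing. We now use the full forecast state covariance $C_t=C_t^{xx}$. Put
$$
\hat K_t=K(C_t),\qquad\hat F_t=F(C_t),\qquad\hat\Phi_{t,j}=\hat F_{t-1}\cdots\hat F_j .
$$
The following estimate covers the whole infinite horizon. It is proved in Appendix A.3.

**Lemma 4.7.** *Uniformly in $T\ge1$ and large $n$, we have $\mathbb P(\mathcal S_{k,T}^c)\le C/k$. Moreover, there are $\delta_0>0$ and an event in $\mathcal A$, of probability tending to one, on which the following holds. If $\operatorname{tr}P_T\le\delta_0$, then for all $T\le j\le t$,*
$$
\|\hat\Phi_{t,j}\|\le Y_t\lambda^{t-j},\qquad\|C_j\|+\|C_j^{-1}\|\le Y_t,
$$
*where $Y_t=C$ for $t\le n^3$ and $Y_t=t^C$ for $t>n^3$.*

*Proof of Theorem 4.3.* Fix $\varepsilon>0$ and $s\ge1$, and put $T=\lfloor sn\rfloor$. In this proof constants may depend on $\varepsilon$ but not on $s$.

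There is an event in $\mathcal A$, of probability at least $1-\varepsilon-o(1)$, on which the conclusions of Lemma 4.7 hold together with
$$
\begin{gathered}
n\operatorname{tr}P_T\le Ce^{-\kappa s},\qquad\sqrt n\|e_T\|_*+\|g_T\|_*\le C,\\
\operatorname{tr}P_t\le C\operatorname{tr}P_T\,e^{-c(t-T)/n}\quad(t\ge T).
\end{gathered} \tag{21}
$$
The first line follows from Theorem 4.2, (20) and (18), since $g_T=f_T^0-J_T+W_Te_{T-1}$ and $\|f_T^0\|_*\le C$. The second follows from Proposition 3.5 and Lemma 4.7. We work on this event.

Let $K_t^\theta=C_t^{\theta x}H^\top S(C_t)^{-1}$ be the parameter gain. Then
$$
K_t^\theta S(C_t)(K_t^\theta)^\top=P_{t-1}-P_t,\qquad\|S(C_t)^{-1}\|\le C(1+\|C_t^{-1}\|).
$$
Telescope the first identity. Apply the Cauchy–Schwarz inequality on consecutive windows of length $n$, and use (21). This gives
$$
\sum_{T<t\le n^3}|K_t^\theta|^2\le\frac Cne^{-\kappa s},\qquad\sum_{T<t\le n^3}|K_t^\theta|\le Ce^{-\kappa s/2}. \tag{22}
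$$
The exponential decay in (21) also gives, for each fixed $q$,
$$
\sum_{t>n^3}t^q|K_t^\theta|=o(1/n). \tag{23}
$$

The errors satisfy
$$
e_t=e_{t-1}+K_t^\theta(\eta_t-Hg_t),\qquad
g_{t+1}=\hat F_tg_t+A\hat K_t\eta_t+\bar\xi_{t+1}-\xi_{t+1}+B_{t+1}e_t .
$$
Solve the second equation from time $T$, and substitute it into the first. For times up to $n^3$, bound the contributions of the noises and of $g_T$ by Young's inequality and the first sum in (22). Bound the contribution of $B_{t+1}e_t$ by the second sum in (22). For later times, use the triangle inequality and (23).

With $E_t=\max_{T\le j\le t}\|e_j-e_T\|_*$, the result is
$$
E_t\le\frac{Ce^{-\kappa s/2}}{\sqrt n}+o(n^{-1/2})+\big(Ce^{-\kappa s/2}+o(1)\big)\big(\|e_T\|_*+E_t\big),
$$
uniformly in $t$. For large $s$ we can absorb $E_t$ on the right. Thus, for large $n$,
$$
\sup_{t\ge T}\sqrt n\,\|e_t-e_T\|_*\le Ce^{-\kappa s/2}. \tag{24}
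$$

By (24) and Lemma 4.7, $\|g_t\|_*$ grows at most polynomially. Then (23) gives $\sum_t\|e_t-e_{t-1}\|_*<\infty$. Hence $e_t$ converges almost surely on our event, and (24) extends to $t=\infty$ by Fatou's lemma. Since $\varepsilon$ is arbitrary, the limit exists with probability tending to one.

For every $\delta>0$, we have shown that
$$
\lim_{s\to\infty}\limsup_{N\to\infty}\mathbb P\big(\sqrt n\,|e_{t_N}-e_T|>\delta\big)=0 .
$$
By Theorem 4.2, $\sqrt n\,e_T\Rightarrow\mathcal N(0,v_0(s)\mathcal I^{-1})$. Since $v_0(s)\to\kappa$ as $s\to\infty$, the theorem follows. ∎

## 5. Applications to Filtering Algorithms

### 5.1. Square Root Filters

Theorems 4.2 and 4.3 use only the updated mean and covariance. They therefore apply equally to the ETKF [3] and the ensemble adjustment filter [2].

For constant $r$, formula (3) gives
$$
\lim_{s\to\infty}v_r(s)=\frac{\kappa+|r-\kappa|}2 .
$$
Thus $\rho=1+\kappa/N$ halves the uninflated error variance, while $\rho=1+2\kappa/N$ gains nothing.

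As an example, consider estimating a constant model bias in
$$
x_t=Ax_{t-1}+\theta+\xi_t,\qquad y_t=x_t+\eta_t,
$$
with all quantities scalar. Then $\kappa=Q/(S(1-F^2))$ and $\mathcal I=1/(S(1-F)^2)$. The asymptotic terminal variance without inflation is
$$
\frac QN\cdot\frac{1-F}{1+F}.
$$
For $A=0$ this equals $Q/N$, however precise the observations are.

### 5.2. The Stochastic Filter with Simulated Observations

A common stochastic EnKF simulates $y_t^i=Hx_t^{f,i}+\eta_t^i$ and updates by sample regression:
$$
z_t^i=z_t^{f,i}+C_t^{zy}(C_t^{yy})^{-1}(y_t-y_t^i). \tag{25}
$$
This is the affine case of the stochastic map filter [23].

**Corollary 5.1.** *Suppose the model and initialization satisfy Assumption 4.1, with $R\succ0$. Then Theorems 4.2 and 4.3 hold for the update (25), with the same $\mathcal I$ and with $\kappa=m$.*

*Proof.* Treat $(x,y)$ as the state. The extended model has
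$$
A'=\begin{pmatrix}A&0\\HA&0\end{pmatrix},\quad B_t'=\begin{pmatrix}B_t\\HB_t\end{pmatrix},\quad
Q'=\begin{pmatrix}Q&QH^\top\\HQ&HQH^\top+R\end{pmatrix}\succ0,
$$
together with $H'=(0,I)$ and $R'=0$. It is detectable because $(A,H)$ is. Update (25), with every $y_t^i$ then set equal to $y_t$, is a square root update for this model.

Direct substitution gives
$$
D'=\begin{pmatrix}D&DH^\top\\HD&S\end{pmatrix},\qquad w_t'=\begin{pmatrix}w_t\\Hw_t\end{pmatrix},
$$
so $\mathcal I$ is unchanged. Since $R'=0$, equation (11) gives $\Pi'=D'$. Hence $\kappa=\operatorname{tr}(S^{-1}S)=m$. ∎

Without inflation, this filter extracts from an infinite record the accuracy that the Kalman filter reaches after $N/m$ steps.

## Appendix A. Auxiliary Results

### A.1. Proof of Lemma 3.6

Divide each side of $\Theta$ into $\lceil\sqrt T\rceil$ equal parts, and fix one subcube. Let $\mathsf Q$ be the joint law of $\theta$, the data and the auxiliary randomness when $\theta$ is uniform on this subcube. Let $\mathsf Q_0$ be the law under which $\theta$ has the same distribution, but the data are generated independently at the center of the subcube.

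Assumption 3.1(3) gives $D_{\mathrm{KL}}(\mathsf Q\,\|\,\mathsf Q_0)\le C$. The event $E=\{|\hat\theta-\theta|\le a/\sqrt T\}$ has $\mathsf Q_0(E)\le Ca^p$. By data processing,
$$
\mathsf Q(E)\log\frac1{\mathsf Q_0(E)}\le C+\log2 .
$$
Averaging over the subcubes proves the claim for small $a$. The remaining values of $a$ are covered by enlarging $C$. ∎

### A.2. Proof of Lemma 4.5

For $D'\succ0$, completing the square gives, in the positive semidefinite order,
$$
\operatorname{Ric}(D')=\min_{\mathsf L}\big\{(A-\mathsf LH)D'(A-\mathsf LH)^\top+\mathsf LR\mathsf L^\top+Q\big\}, \tag{26}
$$
with minimizer $\mathsf L=AK(D')$. By detectability, there are $\mathsf L_0$, $\Omega\succ0$ and $\lambda_0<1$ with
$$
(A-\mathsf L_0H)^\top\Omega(A-\mathsf L_0H)\preceq\lambda_0\Omega .
$$
Hence
$$
\operatorname{tr}\big(\Omega\operatorname{Ric}(D')\big)\le\lambda_0\operatorname{tr}(\Omega D')+C. \tag{27}
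$$
The iterates of $\operatorname{Ric}$ starting from $Q$ increase by (26) and are bounded by (27). They converge to a fixed point $D\succeq Q$, and (11) shows that $F$ is stable.

Let $\Gamma_t'$ be the first $d$ columns of $\Gamma_t$. By Gaussian concentration, with probability tending to one, for all $t\le\tau n$,
$$
\|\Gamma_t'\|\le n^{1/10},\qquad\|\Gamma_t\Gamma_t^\top/n-I\|\le n^{-2/5}.
$$
By (12), $D_1$ is then bounded, $D_1\succeq Q/2$, and
$$
\|D_{t+1}-\operatorname{Ric}(D_t)\|\le Cn^{-2/5}(1+\|D_t\|).
$$
For large $n$, inequality (27) keeps $D_t$ bounded, so this error is at most $n^{-1/3}$. It follows that $D_{t+1}\succeq F_tD_tF_t^\top+Q/2$. By boundedness, $F_tD_tF_t^\top\preceq\lambda^2D_{t+1}$, which proves the bound on $\Phi_{t,j}$.

Finally, (26) implies
$$
F_t(D_t-D)F_t^\top\preceq\operatorname{Ric}(D_t)-D\preceq F(D_t-D)F^\top .
$$
Iterating both inequalities proves the bound on $D_t-D$. The same two inequalities show that the fixed point is unique. ∎

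### A.3. Proof of Lemma 4.7

Split the scaled forecast noise $n^{-1/2}Q^{1/2}[G_t,\Gamma_t]$ into its first $p+d$ columns $\Xi_t'$ and the remaining columns $\Xi_t''$. Let $\sigma_t$ be the smallest singular value of $\Xi_t''$, and put $\omega_t=1+|\Xi_t'|^2+|\Xi_t''|^2$. These quantities are i.i.d. in $t$.

Standard Gaussian and inverse Wishart estimates give the following for large $n$. Both $\mathbb Ee^{c\omega_t}$ and any fixed negative moment of $\sigma_t$ are bounded. Moreover, $(\|\Xi_t'\|,\sigma_t,\omega_t)$ concentrates at $(0,\lambda_{\min}(Q)^{1/2},1+\operatorname{tr}Q)$. Each fixed deviation has probability exponentially small in $n$.

*Step 1: the spread.* Let $X,X^\theta$ be the first $p+d$ columns of the anomalies at time $t-1$, in the basis of Lemma 4.4. Then
$$
C_t=(AX+B_tX^\theta+\Xi_t')(AX+B_tX^\theta+\Xi_t')^\top+\Xi_t''(\Xi_t'')^\top\succeq\sigma_t^2I. \tag{28}
$$
For $t\ge2$ we also have
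$$
AXX^\top A^\top=\operatorname{Ric}(C_{t-1})-Q\succeq\hat F_{t-1}C_{t-1}\hat F_{t-1}^\top .
$$
Since $|X^\theta|^2\le\operatorname{tr}P_0$, inequality (27) gives $\operatorname{tr}(\Omega C_t)\le\lambda\operatorname{tr}(\Omega C_{t-1})+C\omega_t$. Consequently,
$$
\|C_t\|\le C\sum_{i\le t}\lambda^{t-i}\omega_i,\qquad\sum_{j<i\le t}\|C_i\|\le C\|C_j\|+C\sum_{j<i\le t}\omega_i. \tag{29}
$$
Markov's inequality and the maximal inequality yield $\mathbb P(\mathcal S_{k,T}^c)\le C/k$.

*Step 2: one-step contraction.* Suppose $\operatorname{tr}P_T\le\delta_0$ and $t>T$. Put $\alpha_t=\|\Xi_t'\|+\sqrt{\delta_0}\sup_j\|B_j\|$. For a unit vector $w$, the Cauchy–Schwarz inequality and (28) give
$$
\begin{aligned}
|w^\top AX|^2&\le\big(|w^\top(AX+B_tX^\theta+\Xi_t')|+\alpha_t\big)^2\\
&\le\big(1+2\alpha_t^2/\sigma_t^2\big)\big(w^\top C_tw-\sigma_t^2/2\big).
\end{aligned}
$$
Therefore $\hat F_{t-1}C_{t-1}\hat F_{t-1}^\top\preceq\beta_tC_t$, where
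$$
\log\beta_t=\log\Big(1+\frac{2\alpha_t^2}{\sigma_t^2}\Big)-\frac{\sigma_t^2}{2\|C_t\|}.
$$
For any $\varepsilon>0$, we have $\sigma_t^2/(2\|C_t\|)\ge\varepsilon\sigma_t-\varepsilon^2\|C_t\|/2$. Combining these bounds with (29) gives, for $T\le j\le t$,
$$
\|\hat\Phi_{t,j}\|^2\le\frac{\|C_t\|}{\sigma_j^2}\exp\Big(C\varepsilon^2\|C_j\|+\sum_{j<i\le t}\psi_i\Big), \tag{30}
$$
where the variables
$$
\psi_i=\log\big(1+2\alpha_i^2/\sigma_i^2\big)-\varepsilon\sigma_i+C\varepsilon^2\omega_i
$$
are i.i.d.

*Step 3: all times.* Choose first $\varepsilon$ and then $\delta_0$ small. Then $\psi_i$ concentrates at a value below $-3c_0$ for some $c_0>0$, and $e^{\psi_i}$ is uniformly integrable. Thus $\mathbb Ee^{\psi_i}\le e^{-2c_0}$ for large $n$.

With probability tending to one, all $i\le n^3$ satisfy $\psi_i\le-c_0$, $\omega_i\le C$ and $\sigma_i\ge c$. By (28)–(30), the claim follows for $t\le n^3$.

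For $t>n^3$, Markov's inequality gives
$$
\mathbb P\Big(\sum_{j<i\le t}\psi_i>-c_0(t-j)+2\log t\Big)\le t^{-2}e^{-c_0(t-j)},
$$
$$
\mathbb P(\omega_t>C\log t)+\mathbb P(\sigma_t^{-2}>t)\le Ct^{-2}.
$$
Summed over $j\le t$ and $t>n^3$, these probabilities tend to zero. Outside the corresponding events, $\|C_j\|\le C\log t$ and $\sigma_j^{-2}\le t$ for all $j\le t$. Then (30) gives the claim with $Y_t=t^C$. ∎
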